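\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Rist}{Rist}
\DeclareMathOperator{\rist}{rist}
\newcommand{\Ks}{K^{\mathrm{sep}}}

\title[Branch iterated Galois groups]{Branch iterated Galois groups: a counting argument for the extension problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fari\~na-Asategui proved that the arithmetic iterated Galois group of a rational function is branch exactly when the geometric one is, and that the constant field extension is then finite and is reached at the depth of the geometric group. We give a short, self-contained proof of this theorem.

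The main step is an injective map from the arithmetic group into $H\wr\Sym(d)$, where $H$ is the geometric group and $d$ is the degree of the function. It shows, with no branching hypothesis, that the constant field extension has degree at most the index of $H$ in $H\wr\Sym(d)$. This bound is attained.
\end{abstract}

\maketitle

\section{Introduction}
\label{section: introduction}

Fix a field $K$, a transcendental $t$ over $K$ and a separable closure $\Omega$ of $K(t)$, and write $\Ks$ for the separable closure of $K$ in $\Omega$. Let $f\in K(z)$ be separable of degree $d\ge 2$. Joining each iterated preimage of $t$ to its image under $f$ makes
$$T:=\bigsqcup_{n\ge 0}f^{-n}(t)\subseteq\Omega$$
a rooted tree in which every vertex has $d$ children. (This property is equivalent to the separability of $f$, which is thus a tacit assumption in \cite{FA}.) Field automorphisms act on $T$ through a continuous homomorphism $\rho:\Gal(\Omega/K(t))\to\Aut T$. The \textit{arithmetic} and the \textit{geometric iterated Galois groups} of $f$ are, respectively,
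$$G:=\rho\big(\Gal(\Omega/K(t))\big)\qquad\text{and}\qquad H:=\rho\big(\Gal(\Omega/\Ks(t))\big).$$
Put $K_n:=K(f^{-n}(t))$ and $K_\infty:=\bigcup_n K_n$, and let $L_n:=K_n\cap\Ks$ for $0\le n\le\infty$. The quotient $G/H$ is the Galois group of $L_\infty/K$.

\begin{Question}[Extension problem]
\label{question: extension}
For which $f$ is the degree $[L_\infty:K]$ finite?
\end{Question}

Pink \cite{Pink} treated quadratic polynomials, and Adams and Hyde \cite{AH} treated unicritical polynomials, in both cases through explicit descriptions of the groups. Adams and Hyde asked whether $[L_\infty:K]$ is finite whenever $H$ is branch. Fari\~na-Asategui answered this with the following theorem. Here $\pi_n$ denotes restriction to the first $n$ levels of $T$, and the other terms are defined in Section~\ref{section: groups}.

\begin{Theorem}[{Fari\~na-Asategui \cite[Theorem 2]{FA}}]
\label{theorem: main}
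With the notation above:
\begin{enumerate}[\normalfont(i)]
\item $G$ is branch if and only if $H$ is branch;
\item in that case $H$ is of finite type, and if $D$ is its depth, then $L_\infty=L_D$ and
$$[L_\infty:K]=|G:H|=|\pi_D(G):\pi_D(H)|<\infty.$$
\end{enumerate}
\end{Theorem}

For post-critically finite maps over number fields, Peng \cite[Corollary 1]{Peng2} has since shown that, conversely, $H$ is branch if $[L_\infty:K]$ is finite. His papers \cite{Peng1,Peng2} take the direct implication from \cite{FA}, and we know of no other proof of it.

The proof in \cite{FA} rests on the equivalence of three properties of a closed fractal group: being branch, being regular branch and being of finite type \cite{Spectra,Grigorchuk,Sunic}. For one implication in (i), this theory is applied to $H$ and to an auxiliary group $G_H$. For the other, it is applied to $G$ and combined with the fractality of the iterated Galois groups over all the fields $L_n$.

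Our purpose is to give a simpler proof, based on an inequality that holds for every~$f$. Once $T$ is suitably labelled, $H$ is a subgroup of the wreath product
$$W:=H\wr\Sym(d)\le\Aut T.$$
Write $\St_W(m)$ and $\St_H(m)$ for the kernels of $\pi_m$ on these two groups.

\begin{Theorem}
\label{theorem: bound}
For every $m\ge 0$ we have
$$[L_\infty:L_m]\le|\St_W(m):\St_H(m)|.$$
In particular $[L_\infty:K]\le|W:H|$.
\end{Theorem}

The reason is that an element $g\in G$ acts on the constants in the same way as its sections do. It therefore satisfies a recursion
\begin{equation}
\label{equation: recursion}
g=(gh_1,\dotsc,gh_d)\sigma\qquad\text{with }h_1,\dotsc,h_d\in H\text{ and }\sigma\in\Sym(d).
\end{equation}
A recursion has only one solution, so $g$ is determined, level by level, by the element $(h_1,\dotsc,h_d)\sigma$ of $W$. Thus $G$ is no larger than $W$ at any level.

We also see from \eqref{equation: recursion} that an element of $G$ with a trivial section lies in $H$. So $G$ and $H$ have the same rigid stabilizers, and $G$ is branch exactly when $H$ is branch and $|G:H|$ is finite. Since $|W:H|$ is finite when $H$ is branch, the case $m=0$ of Theorem~\ref{theorem: bound} gives Theorem~\ref{theorem: main}(i) and answers the question of Adams and Hyde. Neither regular branch groups nor groups of finite type are involved. The latter appear only because Theorem~\ref{theorem: main}(ii) mentions the depth, and that part is the case $m=D$.

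We have not met Theorem~\ref{theorem: bound}, or this use of rigid stabilizers, in the literature. The remaining ingredients are known, and we prove them as well, so that only basic Galois theory is assumed. The relation behind \eqref{equation: recursion} is the observation made in \cite[Proposition 3.2]{FA}. The labelling of $T$ follows Adams and Hyde \cite[Section 3]{AH}, and fractality is standard; see \cite{Adams,Nekrashevych}. Uniqueness of solutions of recursions is a familiar tool, used for instance throughout \cite{Pink}. Credits for the two lemmas on $W$ are given where they are stated.

\subsection*{\textit{\textmd{Organization}}}
Section~\ref{section: groups} contains the group theory, beginning with the counting argument. In Section~\ref{section: arboreal} we check that it applies to iterated Galois groups, prove Theorems~\ref{theorem: bound} and~\ref{theorem: main}, and give an example in which the bound is an equality.

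\subsection*{\textit{\textmd{Notation}}}
Automorphisms of trees and of fields act on the right and are written as exponents. Indices and degrees take values in $\mathbb{N}\cup\{\infty\}$.

\section{Self-similar groups and wreath products}
\label{section: groups}

No fields occur in this section, and $G$ and $H$ stand for arbitrary groups of tree automorphisms. After fixing the terminology, we draw the two consequences of \eqref{equation: recursion}. We then relate branchness and finite type to the wreath product $W$.

\subsection{Self-similar groups}

Let $T$ be the tree of finite words in the letters $1,\dotsc,d$, where $d\ge 2$. Its $n$th level consists of the words of length $n$. Let $\pi_n$ be restriction to the words of length at most $n$. The kernels $\St(n)$ of the maps $\pi_n$ form a basis of neighbourhoods of $1$ in the profinite group $\Aut T$. For $H\le\Aut T$ we set $\St_H(n):=H\cap\St(n)$, so that $\St_H(0)=H$, and we write $\st_H(v)$ for the stabilizer in $H$ of a vertex $v$.

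The \textit{section} $g|_v\in\Aut T$ of $g$ at $v$ is defined by $(vu)^g=v^gu^{g|_v}$ for all $u\in T$. It satisfies $g|_{vu}=(g|_v)|_u$. We identify $\Aut T$ with $(\Aut T)^d\rtimes\Sym(d)$ by writing
$$g=(g|_1,\dotsc,g|_d)\pi_1(g).$$
Given $H\le\Aut T$, we always put
$$W:=H\wr\Sym(d)=\{g\in\Aut T\mid g|_1,\dotsc,g|_d\in H\}.$$
The group $H$ is \textit{self-similar} if $H\le W$, and \textit{level-transitive} if it is transitive on each level. It is \textit{fractal} if it has both properties and, for each letter $i$, the homomorphism $\varphi_i:\st_H(i)\to H$ given by $h\mapsto h|_i$ is onto.

The \textit{rigid stabilizer} $\rist_H(v)$ consists of the elements of $H$ that fix all words not beginning with $v$. The product of these subgroups over the $n$th level is denoted $\Rist_H(n)$. The group $H$ is \textit{branch} if it is level-transitive and $|H:\Rist_H(n)|<\infty$ for all $n\ge 1$.

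\subsection{The counting argument}

The following proposition is the core of the paper. Its hypothesis, applied to $g\in H$, implies that $H$ is self-similar.

\begin{proposition}
\label{proposition: count}
Let $H\le G\le\Aut T$, and suppose that $g|_i\in gH$ for every $g\in G$ and every letter $i$. Then:
\begin{enumerate}[\normalfont(i)]
\item $\Rist_G(n)=\Rist_H(n)$ for all $n\ge 1$;
\item $|\pi_n(\St_G(m))|\le|\pi_n(\St_W(m))|$ for all $n\ge m\ge 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $v$ be a non-empty word and $g\in\rist_G(v)$. For a letter $i$ other than the first letter of $v$ we have $1=g|_i\in gH$. Hence $g\in H$.

(ii) Put $\Delta(g):=(g,\dotsc,g)$, and note that $\pi_k(g)$ determines $\pi_{k+1}(\Delta(g))$. For $g\in\St_G(m)$, the hypothesis gives
$$w:=\Delta(g)^{-1}g=(g^{-1}\cdot g|_1,\dotsc,g^{-1}\cdot g|_d)\pi_1(g)\in\St_W(m).$$
As $g=\Delta(g)w$, the elements $\pi_k(g)$ and $\pi_{k+1}(w)$ together determine $\pi_{k+1}(g)$. Starting from $\pi_0(g)=1$, we find that $\pi_n(w)$ determines $\pi_n(g)$. So $\pi_n(g)$ takes at most $|\pi_n(\St_W(m))|$ values.
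\end{proof}

\subsection{Branchness and groups of finite type}

The first lemma below is known; compare \cite[Theorem 3.6]{Spectra}, and \cite[Proposition 1.1]{Peng1}, where the same argument appears.

\begin{lemma}
\label{lemma: index}
If $H\le\Aut T$ is fractal and branch, then $|W:H|<\infty$.
\end{lemma}

\begin{proof}
We have $\Rist_H(1)=R_1\times\dotsb\times R_d$, where $R_i:=\varphi_i(\Rist_H(1))$. Since $\Rist_H(1)$ has finite index in $\st_H(i)$ and $\varphi_i$ is onto, each $R_i$ has finite index in $H$. Thus $|W:H|\le|W:\Rist_H(1)|=d!\prod_i|H:R_i|<\infty$.
\end{proof}

For $D\ge 1$, a group $H$ is \textit{of finite type of depth $D$} if it equals
$$G_{\mathcal P}:=\{g\in\Aut T\mid \pi_D(g|_v)\in\mathcal P\text{ for all }v\in T\}$$
for some subgroup $\mathcal P\le\pi_D(\Aut T)$. Our arguments hold for every such $D$, and in particular for the least one. The next lemma is needed only for Theorem~\ref{theorem: main}(ii). It is a variant of the criterion of Grigorchuk \cite[Proposition 7.5]{Grigorchuk} and \v{S}uni\'c \cite[Theorem 3]{Sunic}.

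\begin{lemma}
\label{lemma: depth}
A closed self-similar group $H\le\Aut T$ is of finite type of depth $D$ if and only if $\St_W(D)\le H$.
\end{lemma}

\begin{proof}
Suppose $H=G_{\mathcal P}$ and let $w\in\St_W(D)$. Then $\pi_D(w|_v)\in\mathcal P$ holds at the root because $\pi_D(w)=1$, and at all other vertices because each $w|_i$ lies in $H$. So $w\in H$.

Conversely, suppose $\St_W(D)\le H$ and take $\mathcal P:=\pi_D(H)$, so that $H\subseteq G_{\mathcal P}$. As $H$ is closed, it suffices to show that $\pi_n(G_{\mathcal P})\subseteq\pi_n(H)$ for all $n\ge D$. This is clear for $n=D$. Assume it for $n$ and let $g\in G_{\mathcal P}$. Each $g|_i$ lies in $G_{\mathcal P}$, so it agrees up to level $n$ with some $h_i\in H$. Then $g$ agrees up to level $n+1$ with $w:=(h_1,\dotsc,h_d)\pi_1(g)\in W$. Finally $\pi_D(w)=\pi_D(g)\in\pi_D(H)$, and therefore $w\in H\St_W(D)=H$.
\end{proof}

\section{Iterated Galois groups of rational functions}
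\label{section: arboreal}

We return to the notation of the introduction. We first verify the hypotheses of Section~\ref{section: groups} for the groups $G$ and $H$ attached to $f$, and then deduce the theorems.

\subsection{The arithmetic and the geometric group}

Both $G$ and $H$ are closed, being continuous images of compact groups. For $0\le n\le\infty$, with $\pi_\infty$ the identity, we have $\pi_n(G)=\Gal(K_n/K(t))$. The fixed field of its subgroup $\pi_n(H)$ is $K_n\cap\Ks(t)=L_n(t)$. Hence
\begin{equation}
\label{equation: degree}
[L_n:K]=|\pi_n(G):\pi_n(H)|\qquad(0\le n\le\infty).
\end{equation}

\subsection{Sections and fractality}

Every vertex $s\in T$ is transcendental over $\Ks$, and $\Omega$ is a separable closure of $\Ks(s)$. Consequently any vertex can be sent to any other by a $\Ks$-automorphism of $\Omega$.

Write $f^{-1}(t)=\{t_1,\dotsc,t_d\}$ and choose any $\Ks$-automorphisms $\lambda_1,\dotsc,\lambda_d$ of $\Omega$ with $t^{\lambda_i}=t_i$. These are the \textit{paths} of \cite{AH,FA}. Since $\lambda_i$ commutes with $f$, it maps $T$ isomorphically onto the subtree rooted at $t_i$. The rules
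$$t_\emptyset:=t\qquad\text{and}\qquad t_{iv}:=(t_v)^{\lambda_i}$$
therefore identify the tree of words with $T$.

\begin{proposition}
\label{proposition: Galois}
We have $g|_i\in gH$ for every $g\in G$ and every letter $i$. Moreover, $H$ is fractal.
\end{proposition}

\begin{proof}
Let $g=\rho(\gamma)$ and $j:=i^g$. The automorphism $\lambda_i\gamma\lambda_j^{-1}$ fixes $K(t)$ and sends each $t_v$ to $t_u$, where $u=v^{g|_i}$. That is,
\begin{equation}
\label{equation: section}
g|_i=\rho(\lambda_i\gamma\lambda_j^{-1}).
\end{equation}
As $\lambda_i\gamma\lambda_j^{-1}$ and $\gamma$ agree on $\Ks(t)$, we get $g|_i\in gH$. In particular $H$ is self-similar.

Next let $\eta\in\Gal(\Omega/\Ks(t))$. Then $\gamma:=\lambda_i^{-1}\eta\lambda_i$ fixes $\Ks$ and $t_i$, and so also $t=f(t_i)$. Thus $\rho(\gamma)\in\st_H(i)$, and its section at $i$ is $\rho(\eta)$ by \eqref{equation: section}. Hence $\varphi_i$ is onto.

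Finally, if $s,s'\in f^{-n}(t)$, a $\Ks$-automorphism of $\Omega$ sending $s$ to $s'$ fixes $t=f^n(s)=f^n(s')$. So $H$ is level-transitive.
\end{proof}

\subsection{The extension problem}

By Proposition~\ref{proposition: Galois}, the results of Section~\ref{section: groups} apply to $G$ and $H$.

\begin{proof}[Proof of Theorem~\ref{theorem: bound}]
Let $m\le n<\infty$. For any $A\le\Aut T$ we have $|\pi_n(A)|=|\pi_m(A)|\cdot|\pi_n(\St_A(m))|$. So \eqref{equation: degree} and Proposition~\ref{proposition: count}(ii) give
$$[L_n:L_m]=\frac{|\pi_n(\St_G(m))|}{|\pi_n(\St_H(m))|}\le\frac{|\pi_n(\St_W(m))|}{|\pi_n(\St_H(m))|}\le|\St_W(m):\St_H(m)|.$$
The result follows because $L_\infty=\bigcup_nL_n$ and $L_0=K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
(i) Both groups are level-transitive, and by Proposition~\ref{proposition: count}(i),
$$|G:\Rist_G(n)|=|G:H|\cdot|H:\Rist_H(n)|\qquad(n\ge 1).$$
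So if $G$ is branch, then $H$ is branch. If $H$ is branch, then
$$|G:H|=[L_\infty:K]\le|W:H|<\infty$$
by Theorem~\ref{theorem: bound} and Lemma~\ref{lemma: index}, and the same identity shows that $G$ is branch.

(ii) The subgroup $H$ of $W$ is closed and of finite index, hence open in $W$. It therefore contains a level stabilizer of $W$, and is of finite type by Lemma~\ref{lemma: depth}. If $D$ is its depth, that lemma gives $\St_W(D)=\St_H(D)$. Now Theorem~\ref{theorem: bound} with $m=D$ reads $L_\infty=L_D$, and the remaining equalities are \eqref{equation: degree} for $n=\infty$ and $n=D$.
\end{proof}

\subsection{An example: sharpness of the bound}

Take $K=\mathbb{Q}$ and $f(z)=z^3+1$. We compute $|W:H|$ by the usual Kummer-theoretic argument.

Let $E_n:=\overline{\mathbb{Q}}K_n$. Then $E_{n+1}$ is obtained from $E_n$ by adjoining cube roots of the $3^n$ elements $1-s$ with $s\in f^{-n}(t)$. These elements are integral over $\overline{\mathbb{Q}}[t]$, and their product is $f^n(1)-t$. The finite critical values of $f^n$ are $f^k(1)$ for $0\le k<n$, all smaller than $f^n(1)$. So each place of $E_n$ above $t=f^n(1)$ is unramified, and exactly one of the elements $1-s$ vanishes there, to order one. By level-transitivity, every $s$ occurs in this way.

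The elements $1-s$ are thus independent modulo cubes, and $[E_{n+1}:E_n]=3^{3^n}$. It follows that $|\pi_n(H)|=3^{(3^n-1)/2}$, and so
$$|\pi_n(W)|=6\,|\pi_{n-1}(H)|^3=2\,|\pi_n(H)|\qquad(n\ge 1).$$
As $H$ is closed, we get $|W:H|=2$ and $\St_W(1)\le H$, so the depth is $D=1$. On the other hand, $L_1$ contains a primitive cube root of unity $\zeta_3$. Hence $L_\infty=\mathbb{Q}(\zeta_3)$ and $[L_\infty:K]=|W:H|$. The example also shows that $L_D$ cannot be replaced by $L_{D-1}$ in Theorem~\ref{theorem: main}.

\begin{thebibliography}{99}

\bibitem{FA}
J.~Fari\~na-Asategui, \textit{Arboreal Galois representations of rational functions: fixed-point proportion and the extension problem}, arXiv:2601.19414 (2026).

\bibitem{Pink}
R.~Pink, \textit{Profinite iterated monodromy groups arising from quadratic polynomials}, arXiv:1307.5678 (2013).

\bibitem{AH}
O.~Adams and T.~Hyde, \textit{Profinite iterated monodromy groups of unicritical polynomials}, preprint (2025).

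\bibitem{Peng2}
W.~Peng, \textit{Unbounded section indices and stabilizer abelianizations in iterated monodromy}, arXiv:2612.23677 (2026).

\bibitem{Peng1}
W.~Peng, \textit{Sections and constant fields of postcritically finite rational maps}, arXiv:2611.33780 (2026); also listed as \textit{Section indices and constant fields in iterated monodromy}.

\bibitem{Spectra}
J.~Fari\~na-Asategui, \textit{Restricted Hausdorff spectra of $q$-adic automorphisms}, arXiv:2308.16508 (2023).

\bibitem{Grigorchuk}
R.~I.~Grigorchuk, \textit{Solved and unsolved problems around one group}, in: Infinite groups: geometric, combinatorial and dynamical aspects, Progr. Math. \textbf{248}, Birkh\"auser, Basel, 2005, 117--218.

\bibitem{Sunic}
Z.~\v{S}uni\'c, \textit{Hausdorff dimension in a family of self-similar groups}, Geom. Dedicata \textbf{124} (2007), 213--236.

\bibitem{Adams}
O.~Adams, \textit{Semiconjugacy and self-similar subgroups of pfIMGs}, arXiv:2508.12122 (2025).

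\bibitem{Nekrashevych}
V.~Nekrashevych, \textit{Self-similar groups}, Math. Surveys Monogr. \textbf{117}, Amer. Math. Soc., Providence, RI, 2005.

\end{thebibliography}

\end{document}
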